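# Rigidity of V-States and Recurrent Vortex Patches in Shallow Water and Compressible Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotating vortex patches (V-states) exist for the incompressible Euler equation and for many balanced geophysical models. We study whether they survive in the parent equations, which carry waves. For the planar isentropic Euler equations, every patch rotating with nonzero angular velocity is radial, whatever its topology, amplitude and Mach number. No rate of decay at infinity is required. With a Coriolis parameter $f$, in particular for rotating shallow water, the same holds for localized, inertially stable $m$-fold patches with $m|\Omega|>|f|$. We also treat smooth vorticities. Finally, for $f=0$, every recurrent non-radiating flow is stationary outside a disc, and recurrent non-radiating analytic subsonic patches without holes are stationary.

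## 1. Introduction

We study the planar system

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad 
\partial_tu+u\cdot\nabla u+fu^\perp+\nabla h(\rho)=0. \tag{1.1}
$$

Here $\rho>0$ is a density or a depth, $u$ is the velocity, $u^\perp=(-u_2,u_1)$, and $f\in\mathbb R$ is the Coriolis parameter. The pressure, sound speed and enthalpy are

$$
p=\kappa\rho^\gamma,\qquad c^2=p'(\rho),\qquad h=\frac{c^2}{\gamma-1},\qquad \kappa>0,\ \gamma>1 .
$$

The flow transports the potential vorticity $q=(\operatorname{curl}u+f)/\rho$. Two cases are of particular interest.

- *The isentropic Euler equations*, $f=0$. Their low Mach number limit is the incompressible Euler equation.
- *The rotating shallow-water equations*, $\gamma=2$. Their small Rossby number limit is the quasi-geostrophic shallow-water (QGSW) equation.

A **patch solution** is a continuous solution with finitely many disjoint smooth Jordan curves, transported by the flow, such that:

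- $(\rho,u)$ is smooth up to the boundary in each component of the complement of the curves;
- $q$ is constant in each component and jumps across each curve.

Any number of components, holes and levels is allowed. A solution **rotates with angular velocity $\Omega$** if $\rho$ and the polar components of $u$ depend only on $(r,\theta-\Omega t)$. It is **$m$-fold** if they are $2\pi/m$-periodic in $\theta$, and **radial** if they do not depend on $\theta$. A rotating patch solution is a **V-state**.

The limit models have many nonradial V-states. After Kirchhoff's ellipses, Burbea [6] found $m$-fold branches issuing from the disc, and these were continued globally in [19]. There are also doubly connected V-states [9], V-states with many holes [28], smooth rotating vortices [8], and QGSW analogues [10]. Hmidi, Xue and Xue [21] constructed doubly connected V-states of every large symmetry for a general class of active scalar equations. Beyond rigid motion, there are quasi-periodic patches [3] and patches that are periodic in a translating frame [15, 18]. See [20] for an overview. The known rigidity theorems restrict the angular velocity: for instance, an Euler patch of unit vorticity is radial if $\Omega\notin(0,\frac12)$ [17]; see also [13].

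These models filter out sound and gravity waves, so one would like to know whether their coherent structures are exact features of (1.1). Lighthill's theory [24] predicts that an unsteady vortex radiates. Broadbent and Moore [5] and Ford [14] showed by linear and asymptotic analysis that radiation affects the modes of a circular vortex. Such calculations do not exclude special shapes or amplitudes whose radiation cancels, or solutions with a standing-wave tail. To our knowledge, no nonlinear result excluding them was available.

For rotating solutions we make two assumptions.

**(A1)** For some $\rho_\infty>0$, we have $q=q_\infty:=f/\rho_\infty$ outside a disc, and $(\rho,u)\to(\rho_\infty,0)$ as $|x|\to\infty$. If $f\ne0$, the convergence is $o(1/|x|)$.

**(A2)** The solution is $m$-fold for some $m\ge1$ with $m|\Omega|>|f|$.

When $f=0$, (A1) contains no rate and (A2) only says that $\Omega\neq0$.

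**Theorem 1.** *Consider a V-state of (1.1) satisfying (A1)–(A2). If $f\neq0$, suppose also that $fq>0$ everywhere (inertial stability), or that $\Omega\notin\{-f,-f/2\}$. Then the V-state is radial.*

For smooth vorticities, symmetry can be lost only inside a rigidly rotating circle.

**Theorem 2.** *Consider a smooth rotating solution of (1.1) satisfying (A1)–(A2), with $|u-\Omega x^\perp|<c$ on the support of $q-q_\infty$. Either it is radial, or it is radial outside a circle $\{r=R\}$, $R>0$, on which*

$$
u=\Omega x^\perp,\qquad \operatorname{curl}u=2\Omega,\qquad \nabla\operatorname{curl}u=0 .
$$

*In particular, it is radial if $2\Omega$ is not a critical value of $\operatorname{curl}u$.*

We next leave rigid motion and take $f=0$. Consider a solution defined for all $t\in\mathbb R$, which is smooth and irrotational for $|x|\ge R_0$.

**(A3)** *No radiation.* The solution tends at infinity to a constant $(\rho_\infty,U)$ with $|U|<c(\rho_\infty)$. For some $\delta\in(0,1]$, uniformly in $t$,

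$$
|\nabla(\rho,u)|+|\nabla^2(\rho,u)|\le C|x|^{-1-\delta},\qquad |x|\ge R_0 .
$$

**(A4)** *Recurrence.* There is a continuous flow $\xi\mapsto\xi\cdot t$ on a compact metric space $\Theta$, with an invariant probability measure $\mu$ of full support, such that $(\rho,u)(t,x)=\mathcal U(\xi_0\cdot t,x)$ for $|x|\ge R_0$. Here $\xi_0$ has a dense orbit, and $\mathcal U$ is continuous together with all its $x$-derivatives.

Periodic, quasi-periodic and almost periodic solutions satisfy (A4), with no arithmetic condition on the frequencies.

**Theorem 3.** *Let $f=0$ and assume (A3)–(A4).*

*(i) The solution is independent of time outside some disc.*

*(ii) Suppose in addition that it is a patch solution with $|u|\le c$, whose curves have uniformly bounded length. Suppose that at each time it is real analytic in $x$, up to the boundary, in each component. Then the outermost curves do not move, and the flow is stationary in the unbounded component and in all components adjacent to it. If no curve encloses another, the whole solution is stationary.*

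**Remark 1.** (1) The absence of a decay rate in Theorems 1 and 2 for $f=0$ is a nonlinear effect. Linear acoustics has the rotating potentials $J_m(m\Omega r/c)\cos m(\theta-\Omega t)$, which tend to zero.

(2) An incompressible flow whose vorticity stays bounded and in a fixed disc has the decay in (A3) with $\delta=1$. An outgoing wave decays only like $|x|^{-1/2}$.

(3) Theorem 3(i) uses the equations only for $|x|\ge R_0$.

The equations for a rotating solution are of mixed type. They are hyperbolic for large $r$, with $r$ as the evolution variable. For $f=0$, Lax's mechanism of shock formation [23], combined with a doubling argument in the spirit of [25], forces the nonradial part to be $O(1/r)$. A nonlinear version of Rellich's lemma [26], based on the radial momentum flux, then shows that it vanishes. We carry the symmetry inward, across degenerate sonic circles, critical layers and patch boundaries, with a Carleman estimate of Calderón's type [7].

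Theorem 3(i) is a fluid counterpart of the results of Alexakis, Schlue and Shao [1, 2] on unique continuation from infinity and on time-periodic space-times. Its proof uses weighted identities in the tradition of [22, 16]. The main difficulty is that the time frequencies may accumulate at zero. Part (ii) follows from a convexity property of Chaplygin's equations, which shows that a stationary irrotational flow stretches every material curve transverse to it. The use of twisting to obtain growth is familiar from [11].

Section 2 derives the equations of rotating solutions. Sections 3 and 4 treat the far field and unique continuation. Theorems 1 and 2 are proved in Section 5, and Theorem 3 in Section 6. Section 7 gives applications, Section 8 discusses the limits of the results, and the Appendix contains a Carleman lemma.

## 2. Equations of rotating solutions

### 2.1. Polar form

Write $u=ae_r+be_\theta$ and $W=b-\Omega r$. For a rotating solution, (1.1) and the definition of $q$ give

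$$(r\rho a)_r+(\rho W)_\theta=0,\tag{2.1}$$

$$raa_r+Wa_\theta+rh_r=b^2+frb,\tag{2.2}$$

$$aa_\theta+Wb_\theta+h_\theta=-rq\rho a,\tag{2.3}$$

$$(rb)_r=a_\theta+r(q\rho-f).\tag{2.4}$$

Eliminating the derivatives of $\rho$ from (2.1) yields

$$
r(c^2-a^2)a_r=(W^2-c^2)b_\theta+2aWa_\theta-(c^2+b^2+frb-rq\rho W)a. \tag{2.5}
$$

By (2.1), there is $\Psi\in C^1(\mathbb R^2)$ with $\Psi_r=\rho W$ and $\Psi_\theta=-r\rho a$. Equations (2.2)–(2.4) give Bernoulli's law

$$
\nabla B=q\nabla\Psi,\qquad B=h+\tfrac12|u|^2-\Omega rb-\tfrac12f\Omega r^2. \tag{2.6}
$$

Wherever the solution is smooth, it follows that

$$
raq_r+Wq_\theta=0. \tag{2.7}
$$

For a V-state, $B$ is continuous. Taking tangential derivatives in (2.6) on both sides of a patch curve shows that **$\Psi$ is constant on each patch curve**.

We write $\langle g\rangle$ for the mean of $g$ in $\theta$, and $\tilde g=g-\langle g\rangle$. Since $\langle\rho a\rangle=0$, radial solutions have $a=0$.

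### 2.2. Radial solutions with constant potential vorticity

These solve the analytic differential equations

$$
h_r=\frac{b^2}{r}+fb,\qquad (rb)_r=r(q\rho-f). \tag{2.8}
$$

**Lemma 1.** *Let $\Omega\neq0$, and let $(\rho,b)$ solve (2.8) on an interval, with $q$ constant.*

*(i) $W^2-c^2$ does not vanish identically.*

*(ii) If $W\equiv0$, then $\Omega\in\{-f,-f/2\}$ and $fq\le0$.*

*Proof.* (i) Suppose $W^2\equiv c^2$, and set $y=W/r\ne0$. Define

$$
N(y)=(y+\Omega)(y+\Omega+f),\qquad S(y)=\frac{(\gamma-1)N(y)}{2y}-y,\qquad F(y)=S(y)+2y+2\Omega+f .
$$

Since $h=W^2/(\gamma-1)$, system (2.8) gives $ry_r=S$, $q\rho=F$ and $r\rho_r/\rho=N/y^2$. Therefore

$$
SF'=FN/y^2 \tag{2.9}
$$

along the solution.

If $y$ is not constant, (2.9) is an identity of rational functions. When $N(0)\ne0$, the coefficients of $y^{-3}$ on its two sides are $-\frac14(\gamma-1)^2N(0)^2$ and $\frac12(\gamma-1)N(0)^2$, which differ. When $N(0)=0$, we have $\Omega=-f$ and $F=\frac{\gamma+1}2(y-f)$. Only the right side then has a pole at $0$. Both cases are impossible.

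If $y$ is constant, then $S=0$, so $N>0$, and (2.9) gives $F=0$. Hence $y+\Omega=-f/2$ and $N=-f^2/4\le0$, a contradiction.

(ii) Here $q\rho=2\Omega+f$ and $h_r=\Omega(\Omega+f)r$. If $\Omega=-f$, then $q\rho=-f$. Otherwise $\rho$ is not constant, so $q=0$ and $\Omega=-f/2$. ∎

## 3. Analysis of the far field

In this section, the solution rotates, satisfies (A1)–(A2), and is smooth for large $r$. We put $M=rb$ and $c_\infty=c(\rho_\infty)$.

### 3.1. Decay forced by the absence of shocks

**Lemma 2.** *If $f=0$, then $|a|+|\tilde M|=O(1/r)$.*

*Proof.* For large $r$, (2.6) reads

$$
h=\mathrm{const}+\Omega M-\tfrac12a^2-\tfrac12M^2/r^2 .
$$

By (A1), $M$ tends uniformly to a constant $M_\infty$. By (2.4) and (2.5), the vector $V=(a,M)$ solves

$$
V_r=\mathbf A(V,1/r)V_\theta+r^{-1}\mathbf f(V,1/r),
$$

where $\mathbf A$ and $\mathbf f$ are smooth near $(0,M_\infty,0)$, and

$$
\mathbf A(V,0)=\begin{pmatrix}-\dfrac{2a\Omega}{c^2-a^2}&\dfrac{\Omega^2}{c^2-a^2}\\[2mm]1&0\end{pmatrix}.
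$$

The eigenvalues of this matrix are $\Lambda_\pm=\Omega/(a\pm c)$, with eigenvectors $(\Lambda_\pm,1)$. At $a=0$, the derivative of $a\pm c$ along the corresponding eigenvector is $\pm(\gamma+1)\Omega/(2c)\ne0$. Thus the system is strictly hyperbolic and genuinely nonlinear, uniformly for large $r$.

Choose Riemann invariants $k_\pm$ depending smoothly on the parameter $1/r$. Put $D_i=\partial_r-\Lambda_i\partial_\theta$ and $y_i=\partial_\theta k_i$. Then $D_ik_i$ is $r^{-1}$ times a smooth function of $(k,1/r)$. For $j\ne i$ we obtain

$$
D_iy_i=\frac{\partial\Lambda_i}{\partial k_i}y_i^2+\frac{\partial\Lambda_i}{\partial k_j}y_iy_j+O(|y|/r),\qquad 
D_ik_j=(\Lambda_j-\Lambda_i)y_j+O(1/r).
$$

Choose smooth $g_i(k,1/r)$ with $\partial_{k_j}g_i=\partial_{k_j}\Lambda_i/(\Lambda_i-\Lambda_j)$. Then $Y_i=e^{g_i}y_i$ satisfies

$$
D_iY_i=\Gamma_iY_i^2+O(|Y|/r),\qquad |\Gamma_i|\ge\Gamma_0>0. \tag{3.1}
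$$

Let $n(r)=\max_{i,\theta}|Y_i|$. We claim that if $r_0$ and $r_0n(r_0)$ are large enough, there is $r_1$ with

$$
|r_1-r_0|\le\frac{2}{\Gamma_0n(r_0)},\qquad n(r_1)\ge2n(r_0). \tag{3.2}
$$

Otherwise $n<2n(r_0)$ on this interval. Follow the characteristic through a point where the maximum $n(r_0)$ is attained, in the direction of $r$ in which the quadratic term increases $|Y_i|$. By (3.1), $|Y_i|$ grows at rate at least $\Gamma_0n(r_0)^2/2$. It reaches $2n(r_0)$ within the interval, a contradiction.

Iterating (3.2) produces radii $r_j$ with $|r_j-r_0|\le4/(\Gamma_0n(r_0))\le r_0/2$ and $n(r_j)\to\infty$. This contradicts smoothness. Hence $rn(r)$ is bounded, that is, $|a_\theta|+|M_\theta|=O(1/r)$. Since $a$ vanishes somewhere on each circle, the lemma follows. ∎

### 3.2. A nonlinear Rellich lemma

**Proposition 1.** *The solution is radial for large $r$.*

*Proof.* Put $\eta=\Psi+\frac12\rho_\infty\Omega r^2$ and $H=h+\frac12|u|^2$. For large $r$,

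$$
\begin{gathered}
H=q_\infty\eta+\Omega M+\mathrm{const},\qquad \eta_\theta=-r\rho a,\qquad \eta_r=\rho b-\Omega r(\rho-\rho_\infty),\\
M_r=a_\theta+q_\infty r(\rho-\rho_\infty),\qquad H_r=q_\infty\rho b+\Omega a_\theta .
\end{gathered}\tag{3.3}
$$

Let $Q(r)=\langle a^2+\tilde b^2+\tilde H^2\rangle$. By Lemma 2 if $f=0$, and by (A1) otherwise,

$$
Q=O(r^{-2}). \tag{3.4}
$$

We have $\Omega r\tilde b=\tilde H-q_\infty\tilde\eta$. Poincaré's inequality for $m$-fold functions gives $\|\tilde\eta\|\le\frac rm\|\rho a\|$ in $L^2(d\theta)$. Therefore

$$
\|\tilde b\|\le\Big(\frac{|f|}{m|\Omega|}+o(1)\Big)\|a\|+o(1)\|\tilde H\|. \tag{3.5}
$$

*The momentum flux.* Define $\rho_*(r)$ by $h(\rho_*)=\langle H\rangle-\frac12\langle b\rangle^2$. Then

$$
h(\rho)-h(\rho_*)=\tilde H-\langle b\rangle\tilde b-\tfrac12(a^2+\tilde b^2).
$$

It follows that

$$
\rho-\rho_*=\rho_\infty c_\infty^{-2}\tilde H+o(|a|+|\tilde b|+|\tilde H|),\qquad \langle\rho-\rho_*\rangle=O(Q).
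$$

Since $dp/dh=\rho$, Taylor's formula gives

$$
E:=\langle\rho a^2+p(\rho)-p(\rho_*)\rangle=\frac{\rho_\infty}2\big\langle a^2-\tilde b^2+c_\infty^{-2}\tilde H^2\big\rangle+o(Q). \tag{3.6}
$$

By (3.5) and (A2), $E$ is comparable to $Q$ for large $r$.

Equations (2.1)–(2.2) and (3.3) give, respectively,

$$
\langle\rho a^2+p\rangle'=\frac{\langle\rho(b^2-a^2)\rangle}r+f\langle\rho b\rangle,\qquad
\frac{d}{dr}p(\rho_*)=\rho_*\Big(\frac{\langle b\rangle^2}r+f\langle b\rangle+q_\infty\langle\rho\tilde b\rangle\Big).
$$

Subtracting,

$$
E'=\frac{\langle\rho b^2\rangle-\rho_*\langle b\rangle^2-\langle\rho a^2\rangle}{r}
+f\langle b\rangle\langle\rho-\rho_*\rangle+q_\infty(\rho_\infty-\rho_*)\langle\rho\tilde b\rangle .
$$

The last two terms vanish if $f=0$, and are $o(Q/r)$ by (A1) otherwise. Thus

$$
rE'=\rho_\infty\langle\tilde b^2-a^2\rangle+o(Q). \tag{3.7}
$$

*A correction.* Let $X=\langle\tilde\eta\tilde H\rangle/(\Omega r)$, so that $X=O(Q)$. Using (3.3), the identity $\langle\tilde\eta a_\theta\rangle=r\langle\rho a^2\rangle$, and $q_\infty\tilde\eta=\tilde H-\Omega r\tilde b$, we find

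$$
(rX)'=r\langle\rho a^2-\rho\tilde H-\rho b\tilde b\rangle+\frac2\Omega\langle\rho b\tilde H\rangle .
$$

Consequently,

$$
X'=\rho_\infty\big\langle a^2-\tilde b^2-c_\infty^{-2}\tilde H^2\big\rangle+o(Q). \tag{3.8}
$$

Set $\mathcal F=rE+X/2$. It is comparable to $rQ$, and (3.6)–(3.8) give $\mathcal F'=o(Q)$. So $r^{1/2}\mathcal F$ is nonnegative and nondecreasing for large $r$. By (3.4) it tends to zero. Hence $Q=0$ for large $r$. ∎

## 4. Unique continuation of radial symmetry

Fix $R>0$ and put $s=R-r$. A smooth function on $\{0\le s\le\varepsilon\}$ is called *flat* if it vanishes to infinite order at $s=0$.

**Proposition 2.** *Consider a smooth solution of (2.1)–(2.4) on $\{0\le s\le\varepsilon\}$. Suppose that $a$, $b_\theta$ and $\rho_\theta$ are flat, that $W^2-c^2$ is not flat, and that $|q_\theta|\le C|a|/s^2$. Then the solution is radial for small $s$.*

*Proof.* For small $s$, write (2.5) as $a_r=ea_\theta-Ab_\theta+da$. Here $d$ is smooth, $e$ is flat, and

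$$
A=\frac{c^2-W^2}{r(c^2-a^2)} .
$$

Since $A_\theta$ is flat and $A$ is not, we have $A=s^kA_1$ for an integer $k\ge0$ and a smooth nonvanishing $A_1$.

Differentiate this equation and (2.4) in $\theta$, and eliminate $\rho_\theta$ by (2.3). The functions $\zeta=a_\theta$ and $\lambda=b_\theta$ satisfy

$$
\begin{aligned}
\zeta_r&=e\zeta_\theta-A\lambda_\theta+O(|\zeta|+|a|+s^k|\lambda|),\\
\lambda_r&=r^{-1}\zeta_\theta+O(|\zeta|+|\lambda|+s^{-2}|a|).
\end{aligned}\tag{4.1}
$$

The roots of $\Lambda^2-e\Lambda+A/r=0$ are $\Lambda_\pm=s^{k/2}g_\pm$, where

$$
g_\pm=\tfrac12es^{-k/2}\pm\sqrt{\tfrac14e^2s^{-k}-A_1/r}.
$$

The functions $g_\pm$ are smooth up to $s=0$, and $g_+-g_-$ does not vanish. Either both are real, or both have nonvanishing imaginary parts. Put

$$
\ell_\pm=r(\Lambda_\pm-e),\qquad z_\pm=\zeta+\ell_\pm\lambda,\qquad z_0=a/s,\qquad \Lambda_0=g_0=0 .
$$

Then $|z_+|+|z_-|$ is comparable to $|\zeta|+s^{k/2}|\lambda|$. Moreover, $\Lambda_\pm\ell_\pm=-A$, $\ell_\pm=O(s^{k/2})$ and $\nabla\ell_\pm=O(s^{k/2-1})$. Hence (4.1) and the equation for $a_r$ give

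$$
|(\partial_r-\Lambda_j\partial_\theta)z_j|\le\frac Cs\,\big(|z_+|+|z_-|+|z_0|\big),\qquad j\in\{+,-,0\}.
$$

In the variable $y=s^{1+k/2}/(1+k/2)$, this becomes

$$
|(\partial_y+g_j\partial_\theta)z_j|\le\frac Cy\sum_i|z_i| .
$$

Also $y\,\partial_yg_j=O(s)\to0$. Lemma 5 in the Appendix shows that all $z_j$ vanish for small $s$. Thus $a=b_\theta=0$, and $\rho_\theta=0$ by (2.3). ∎

## 5. Proof of Theorems 1 and 2

Let $R$ be the infimum of the radii outside which the solution is radial. It is finite by Proposition 1. If $R=0$, there is nothing to prove. Assume $R>0$, and let $C_R=\{r=R\}$.

*Proof of Theorem 1.* A patch curve meeting $\{r>R\}$ is a circle centred at the origin, because $q$ is radial there. Hence $q$ is constant just outside $C_R$. The solution there solves (2.8), and extends to an analytic radial solution near $C_R$. Let $\Psi^0(r)$ be its stream function.

We claim that a patch curve $\Gamma$ meeting $C_R$ equals $C_R$. It suffices to show that $\Gamma\cap C_R$ is open in $\Gamma$. Fix $P\in\Gamma\cap C_R$.

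If $W\neq0$ on $C_R$, then $\nabla\Psi(P)\ne0$. Near $P$, the level set of $\Psi$ through $P$ is $C_R$, and it contains $\Gamma$.

If $W=0$ on $C_R$, then $|u-\Omega x^\perp|<c$ near $P$. On the outer side of $\Gamma$, Bernoulli's law (2.6) determines $\rho$ as an analytic function of $(x,\Psi,\nabla\Psi)$. The equation

$$
\operatorname{div}(\rho^{-1}\nabla\Psi)=q\rho-f-2\Omega
$$

is then elliptic with analytic coefficients, so $\Psi$ is analytic there. The outer side of $\Gamma$ in a suitable neighbourhood of $P$ is connected and contains points with $r>R$. Hence $\Psi=\Psi^0$ on that side, and by continuity on $\Gamma$ near $P$. By Lemma 1(ii) and our hypotheses, $\Psi^0$ is not constant, so its level sets are discrete in $r$. Since $\Psi$ is constant on $\Gamma$, we get $r=R$ on $\Gamma$ near $P$. This proves the claim.

The solution is therefore smooth, with constant $q$, on a closed annulus $R-\varepsilon\le r\le R$. Its trace on $C_R$ is radial, with $a=0$. Near $C_R$, equations (2.2), (2.4) and (2.5) express $\partial_r(\rho,a,b)$ in terms of $r$, the unknowns and their $\theta$-derivatives. By induction, the Taylor series in $r$ at $C_R$ is that of the solution of (2.8) with the same trace and the inner value of $q$.

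In particular, $a$, $b_\theta$ and $\rho_\theta$ are flat. By Lemma 1(i), $W^2-c^2$ is not flat. Proposition 2 now contradicts the definition of $R$. ∎

*Proof of Theorem 2.* By smoothness, $a$, $b_\theta$ and $\rho_\theta$ are flat at $C_R$. If $C_R$ meets the support of $q-q_\infty$, then $W^2-c^2\ne0$ on $C_R$. Otherwise $q$ is constant near $C_R$, and Lemma 1(i) applies. In both cases, $W^2-c^2$ is not flat.

If one of $W,W_r,W_{rr}$ is nonzero on $C_R$, then $|W|\ge s^2/C$ for small $s$. By (2.7), $|q_\theta|\le C|a|/s^2$, and Proposition 2 gives a contradiction. Hence $W=W_r=W_{rr}=0$ on $C_R$. Since $\operatorname{curl}u=2\Omega+W_r+W/r$ for $r\ge R$, this is the second alternative. ∎

## 6. Recurrent flows

Throughout this section, $f=0$ and (A3)–(A4) hold.

### 6.1. The wave equation for the Bernoulli function

Put $v=h(\rho_\infty)+\frac12|U|^2-h-\frac12|u|^2$. Where the flow is irrotational,

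$$
u_t=\nabla v,\qquad \rho_t=-\rho c^{-2}(v_t+u\cdot\nabla v). \tag{6.1}
$$

Differentiating the mass equation in time gives

$$
Pv:=\partial_\alpha(G^{\alpha\beta}\partial_\beta v)=0,\qquad 
G^{\alpha\beta}k_\alpha k_\beta=\rho|k|^2-\rho c^{-2}(k_0+u\cdot k)^2,
$$

where $\partial=(\partial_t,\nabla)$ and $k=(k_1,k_2)$.

By (A4), we regard all quantities as functions of $(\xi,x)$, and $\partial_t$ as differentiation along the flow on $\Theta$. The equations and bounds extend to all $\xi$ by continuity. The operator $\partial_t$ is skew-adjoint on $L^2(\mu)$. Let $\Pi_0$ be the projection onto its kernel. By (6.1), $\nabla\Pi_0v=0$. Since $v\to0$ at infinity,

$$
\Pi_0v=0. \tag{6.2}
$$

Because $U$ is subsonic, a linear change of variables $t'=\alpha t+l\cdot x$, $x'=Lx$ turns the limit of $P$ at infinity into a multiple of $P_0=\Delta-\partial_t^2$. On $\Theta$ this amounts to rescaling the flow and making an $x$-dependent time shift, so (6.2) is preserved. After this normalization, (A3) and (1.1) give

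$$
|G-G_0|+|v|\le Cr^{-\delta},\qquad |\partial G|+|\partial v|+|\partial^2v|\le Cr^{-1-\delta}, \tag{6.3}
$$

where $G_0$ is the matrix of $P_0$.

By (6.1), $\partial_tG$ is linear in $\partial v$, with coefficients that are smooth functions of $(\rho,u)$. Since $Pv_t=-\partial_\alpha(\partial_tG^{\alpha\beta}\,\partial_\beta v)$, we also have

$$
|Pv_t|\le Cr^{-1-\delta}\big(|\partial^2v|+r^{-1}|\partial v|\big). \tag{6.4}
$$

In the next two subsections, integrals and norms refer to $d\mu\,dx$ outside a fixed large disc.

### 6.2. Weighted estimates

**Lemma 3.** *There is $R_1$ such that the following hold for $z$ supported in $\{r\ge R_1\}$, whenever $e^\varphi\partial z$, $e^\varphi z/r$ and $re^\varphi Pz$ belong to $L^2$.*

*(a) If $e^\varphi=r^s(1+r/L)^{-s}$ with $s>0$ and $L\ge1$, then*

$$
\|e^\varphi\partial z\|\le C_s\big(\|e^\varphi z/r\|+\|re^\varphi Pz\|\big).
$$

*(b) If $\varphi=\tau\big(\log r+\frac2\delta r^{-\delta/2}\big)$ with $\tau\ge\delta$, then*

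$$
\|r^{-1-\delta/4}e^\varphi z\|\le C\|re^\varphi Pz\| .
$$

*The constants are independent of $L$ and $\tau$. The same estimates hold for $P_0$.*

*Proof.* By a cutoff at large radius, we may assume that $z$ has compact support in $x$. Put $w=e^\varphi z$, $\sigma=r\varphi'$ and $Y=x_jG^{j\alpha}\partial_\alpha$. For both weights, $|r\sigma'|\le\sigma$. By (6.3),

$$
g:=e^\varphi Pz=Pw+G(d\varphi,d\varphi)w-\frac{2\sigma}{r^2}Yw-\Big(\frac{\sigma'}r+O(\sigma r^{-2-\delta})\Big)w .
$$

Multiply by $-Yw$ and integrate by parts. The first term gives $\int w_t^2+O(\int r^{-\delta}|\partial w|^2)$. The second gives $\int\big(\sigma\sigma'/r+O(\sigma^2r^{-2-\delta})\big)w^2$. Applying Cauchy's inequality to the last term, we obtain

$$
\begin{aligned}
\int\Big(w_t^2+\frac{\sigma\sigma'}rw^2+\frac\sigma{r^2}(Yw)^2\Big)\le{}&\int|g\,Yw|+C\int r^{-\delta}|\partial w|^2\\
&+C\int\Big(\frac{\sigma+\sigma^2}{r^{2+\delta}}+\frac{\sigma'^2}\sigma\Big)w^2 .
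\end{aligned}\tag{6.5}
$$

Multiplying instead by $-r^{-\beta}w$, with $\beta\in\{0,\delta\}$, gives

$$
\int r^{-\beta}|\partial w|^2\le C\int r^{-\beta}\Big(w_t^2+\frac{1+\sigma^2}{r^2}w^2+|gw|\Big). \tag{6.6}
$$

In case (a), $0<\sigma\le s$. Insert (6.5) into (6.6) with $\beta=0$, and absorb the term $r^{-\delta}|\partial w|^2$ by taking $R_1$ large. This gives $\|\partial w\|\le C_s(\|w/r\|+\|rg\|)$, which proves (a).

In case (b), $\sigma=\tau(1-r^{-\delta/2})$, so $\sigma\sigma'/r\ge\frac\delta4\tau^2r^{-2-\delta/2}$. Insert (6.6) with $\beta=\delta$ into (6.5). The terms not containing $g$ are bounded by $C\int(r^{-\delta}w_t^2+\tau^2r^{-2-\delta}w^2)$. They are absorbed for $R_1$ large, independently of $\tau$. Thus

$$
\tau^2\|r^{-1-\delta/4}w\|^2+\tau\|Yw/r\|^2\le C\|rg\|\big(\|Yw/r\|+\|r^{-1-\delta}w\|\big),
$$

which proves (b). ∎

### 6.3. Proof of Theorem 3(i)

Let $\chi(r)$ be a cutoff equal to $0$ for $r\le R_1$ and to $1$ for $r\ge R_1+1$. By (6.3), $\|r^{s-1}v\|<\infty$ for $s=\delta/2$. We show that, for every $s>0$,

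$$
\|r^{s-1}v\|<\infty\quad\Longrightarrow\quad\|r^{s-1+3\delta/4}v\|<\infty. \tag{6.7}
$$

*Step 1: derivatives.* Apply Lemma 3(a) to $\chi v$ and let $L\to\infty$. This gives $\|r^s\partial v\|<\infty$.

Next apply it to $\chi v_t$, with exponent $s+1$. By (6.4),

$$
\|e^\varphi\partial v_t\|\le C\big(1+\|r^{-\delta}e^\varphi\partial^2v\|\big),
$$

uniformly in $L$. The spatial part of $P$ is close to $\Delta$. Interior $H^2$ estimates on dyadic annuli therefore give

$$
\|e^\varphi\nabla^2v\|\le C\big(1+\|e^\varphi\partial v_t\|\big).
$$

For fixed $L$, these norms are finite by (6.3). Absorbing the term with $r^{-\delta}$ at large $r$ and letting $L\to\infty$, we get $\|r^{s+1}\partial^2v\|<\infty$. Since $P_0v=(P_0-P)v$, it follows that

$$
\|r^{s+\delta+1}P_0(\chi v)\|<\infty. \tag{6.8}
$$

*Step 2: small frequencies.* Let $\Pi_\lambda$ be the spectral projection of $i\partial_t$ onto frequencies of modulus greater than $\lambda>0$, and put $z_\lambda=\Pi_\lambda(\chi v)$. This projection commutes with $P_0$ and with functions of $x$. Lemma 3 for $P_0$ applies to such functions, since in the time variable its proof uses only skew-adjointness.

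For each $x$, we have $\lambda\|z_\lambda\|_{L^2(\mu)}\le\|\partial_tz_\lambda\|_{L^2(\mu)}$. So the term $\|e^\varphi z_\lambda/r\|$ in Lemma 3(a) can be absorbed for large $r$. By (6.8), both $r^{s+\delta}\partial z_\lambda$ and $r^{s+\delta}z_\lambda$ lie in $L^2$, with norms depending on $\lambda$.

We may therefore apply Lemma 3(b) for $P_0$, with $\tau=s+\delta$:

$$
\|r^{s-1+3\delta/4}z_\lambda\|\le C_s\|r^{s+\delta+1}P_0(\chi v)\| .
$$

This bound is independent of $\lambda$. By (6.2), $z_\lambda\to\chi v$ as $\lambda\to0$, and Fatou's lemma gives (6.7).

*Step 3: vanishing.* By (6.7) and Step 1, $v$ and $\partial v$ lie in $L^2$ with every polynomial weight. Lemma 3(b) for $P$ thus applies to $\chi v$ for every $\tau$. Since $P(\chi v)$ is supported in $\{r\le R_1+1\}$,

$$
\|r^{-1-\delta/4}v\|_{L^2(r\ge R_1+2)}\le Ce^{\varphi(R_1+1)-\varphi(R_1+2)}\longrightarrow0\qquad(\tau\to\infty).
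$$

As $\mu$ has full support, $v=0$ for $r\ge R_1+2$. Now (6.1) proves (i). ∎

### 6.4. Stretching by a stationary irrotational flow

**Lemma 4.** *Suppose that $v=0$ and $|u|\le c$ in the unbounded component of a patch solution, at all times. Let $\Gamma(t)$ be a boundary curve of this component which stays in a fixed disc and has bounded length. Then $u$ is tangent to $\Gamma(t)$.*

*Proof.* Parametrize $\Gamma(t)$ by fluid particles $Z(t,\alpha)$. By (6.1), the forms $u\cdot dx$ and $\rho u^\perp\cdot dx$ are closed in the exterior space-time region. Hence there are functions $\Phi,\psi$ of $(t,\alpha)$ with

$$
d\Phi=u\cdot dZ,\qquad d\psi=\rho u^\perp\cdot dZ .
$$

Clearly $\psi$ depends only on $\alpha$. If $u$ is not tangent, we can use $\psi$ as the parameter on a compact interval $I$. On $\mathbb R\times I$, write $u=\nu(\cos\vartheta,\sin\vartheta)$ with $\nu>0$. Then $\Phi_t=\nu^2$. Since $v=0$ and $\nu\le c$, the speed $\nu$ is bounded, and $\rho=\rho(\nu)$ is bounded above and below.

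The length bound gives $|\Phi(t,\psi)-\Phi(t,\psi')|\le C$. Since $\rho\nu|Z_\psi|\ge1$, it also gives $\int_I\nu^{-1}d\psi\le C$. By Jensen's inequality, $\int_I\nu^2d\psi$ is bounded below. Consequently, for some $c_1>0$,

$$
\Phi(t_2,\psi)-\Phi(t_1,\psi)\ge c_1(t_2-t_1)-C,\qquad t_2\ge t_1. \tag{6.9}
$$

So $(\Phi,\psi)$ are global coordinates on $\mathbb R\times I$.

Because $u_t=0$, the differentials of $\nu$ and $\vartheta$ are the pullbacks of their spatial differentials. The relations $\operatorname{curl}u=0$ and $\operatorname{div}(\rho u)=0$ thus become Chaplygin's equations

$$
\vartheta_\Phi=\varsigma_\psi,\qquad \vartheta_\psi=-K\varsigma_\Phi,\qquad 
d\varsigma=\frac{\rho\,d\nu}\nu,\qquad K=\frac{1-\nu^2/c^2}{\rho^2}\ge0 .
$$

Put $g=\nu^{-2}$. From $d\rho/d\nu=-\rho\nu/c^2$ we find

$$
\frac{d^2g}{d\varsigma^2}=\frac{2(2-\nu^2/c^2)}{\rho^2}\,g\ge c_2g,\qquad c_2>0 .
$$

Let $k$ be the primitive of $K\,dg$ that vanishes at the sonic speed, so that $0\le k\le Cg$. Since $\varsigma_{\psi\psi}+(K\varsigma_\Phi)_\Phi=0$,

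$$
g_{\psi\psi}+k_{\Phi\Phi}\ge c_2\,g\,\vartheta_\Phi^2. \tag{6.10}
$$

Test (6.10) against $\chi_1(\Phi/L)\chi_2(\psi)$. Here $\chi_1,\chi_2\ge0$ are nonzero test functions, $\chi_1=1$ near $0$, and $\chi_2$ is supported inside $I$. Note that $g\,d\Phi=dt$ at fixed $\psi$. By (6.9), the test function is supported in a time interval of length $O(L)$.

The term containing $k$ is therefore $O(1/L)$. The term containing $g_{\psi\psi}$ equals

$$
\int_I\chi_2''(\psi)\int_{\mathbb R}\chi_1\big(\Phi(t,\psi)/L\big)\,dt\,d\psi .
$$

The inner integral varies by $O(1)$ as $\psi$ varies, and $\int\chi_2''=0$. So this term is bounded uniformly in $L$. Letting $L\to\infty$ and using $\vartheta_t=\nu^2\vartheta_\Phi$, we obtain $\iint\chi_2\vartheta_t^2\,dt\,d\psi<\infty$.

Thus some particle has $\vartheta_t\in L^2(\mathbb R)$. For any $T$, its direction is almost constant on $[t,t+T]$ when $t$ is large. Its displacement over that interval is at least $\frac12\int\nu\,dt$. By (6.9) and the bound on $\nu$, this is at least $c_3T-C$ with $c_3>0$. For large $T$, this contradicts confinement. ∎

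### 6.5. Proof of Theorem 3(ii)

At each time, $v$ is analytic in the unbounded component. By (i), it vanishes throughout that component. The curves stay in $\{|x|\le R_0\}$, so (6.1) and Lemma 4 show that this component and the flow in it are stationary.

Let $D$ be a component adjacent to it across a fixed curve $\Gamma$. The trace of $(\rho,u)$ on $\Gamma$ is independent of time, and $u\cdot n=0$ there. Consider the mass equation, the normal momentum equation, and $\operatorname{curl}u=q\rho$ with $q$ constant. Near $\Gamma$, they express the normal derivatives of $(\rho,u)$ in terms of its values and its tangential and time derivatives.

By induction, all normal derivatives of $(\rho,u)|_D$ on $\Gamma$ are independent of time. By (1.1), $\partial_t(\rho,u)$ is analytic in $x$ up to $\Gamma$. It vanishes to infinite order there, so it vanishes in $D$. ∎

## 7. Applications to geophysical flows

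### 7.1. Isentropic Euler equations and non-rotating shallow water

By [17], a nonradial incompressible Euler V-state has $\Omega\ne0$. Theorem 1 holds for every $\kappa$, hence at every positive Mach number. So the Kirchhoff ellipses and the V-states of [6, 9, 19, 28] cannot be continued to nonradial rotating patches with smooth boundary at any positive Mach number. This remains true if slowly decaying acoustic tails of infinite energy are allowed.

### 7.2. Rotating shallow water

For the QGSW equation, doubly connected $m$-fold V-states bifurcate from every annulus for all large $m$ [27]. Their angular velocities at bifurcation converge, as $m\to\infty$, to two nonzero limits [21].

The parent model behaves in the opposite way. Fix $f\neq0$ and $\Omega_0>0$. By Theorem 1, once $m>|f|/\Omega_0$, there is no nonradial $m$-fold V-state satisfying (A1), $fq>0$ and $|\Omega|\ge\Omega_0$. Thus the limits of small Rossby number and large symmetry do not commute.

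### 7.3. Periodic and quasi-periodic patches

The incompressible solutions of [3, 15, 18] consist of patches without holes that are periodic or quasi-periodic in a fixed or translating frame. By Theorem 3, they have no analytic, subsonic, non-radiating counterpart for (1.1) with $f=0$. Without analyticity, any recurrent non-radiating counterpart must still be exactly stationary outside a disc.

## 8. More discussion

### 8.1. The second alternative in Theorem 2 occurs

Let $f\ne0$ and $\Omega=-f$. In the rotating frame, the momentum equation for $w=u-\Omega x^\perp$ is

$$
w\cdot\nabla w+(f+2\Omega)w^\perp+\nabla h=\Omega(\Omega+f)x=0,
$$

which is translation invariant.

Start from the radial solution $b=-fr\chi(r)$, $h_r=-f^2r\chi(1-\chi)$. Here $0\le\chi\le1$ equals $1$ for $r\le\varepsilon$ and $0$ for $r\ge2\varepsilon$. In $\{r<\varepsilon\}$, we have $w=0$ and $\rho$ is constant. In $m\ge2$ disjoint, symmetrically placed discs with centres $x_j$ inside this region, insert

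$$
w=\varpi(s)(x-x_j)^\perp,\qquad \frac{dh}{ds}=s\varpi(\varpi-f),\qquad s=|x-x_j|,
$$

where $\varpi$ is small, smooth and compactly supported, and $h$ is integrated inward. For small $\varepsilon$, the result is a nonradial solution satisfying all hypotheses of Theorem 2. For incompressible flows, rigid zones were used to build nonradial rotating solutions in [12].

### 8.2. What remains open

We have not treated the range $m|\Omega|\le|f|$, which contains the quasi-geostrophic regime at fixed $m$. There the flux (3.6) need not be positive. For $\Omega\ne0$, high harmonics can still radiate, and we expect rigidity for single patches. For $\Omega=0$ there is no radiation, and nonradial stationary QGSW patches exist [4]. We also do not know whether analyticity can be removed from Theorem 3(ii), or whether the boundary of a hole can move recurrently inside a stationary patch.

## 9. Appendix

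**Lemma 5.** *Let $z_1,\dots,z_n$ be smooth complex functions on $(0,\varepsilon]\times\mathbb T$ which, with their first derivatives, are $O(y^N)$ for every $N$. Let $g_j$ be smooth, with $g_j$ and $\partial_\theta g_j$ bounded and $y\,\partial_yg_j\to0$ uniformly as $y\to0$. Suppose that each $g_j$ is either real or has imaginary part bounded away from zero. If*

$$
|(\partial_y+g_j\partial_\theta)z_j|\le\frac Cy\sum_i|z_i|,\qquad j=1,\dots,n,
$$

*then all $z_j$ vanish for small $y$.*

*Proof.* Let $g=\alpha+i\beta$ be one of the $g_j$. Let $z$ have the stated decay and be supported in $y\le\varepsilon_1$. For $\tau\ge1$, put $w=y^{-\tau}z$. Then

$$
y^{-\tau}(\partial_y+g\partial_\theta)z=\mathcal Aw+\mathcal Sw,\qquad 
\mathcal Aw=w_y+\alpha w_\theta,\qquad \mathcal Sw=\frac\tau yw+i\beta w_\theta .
$$

Integration by parts gives

$$
2\operatorname{Re}\int\mathcal Aw\,\overline{\mathcal Sw}
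=\tau\int\Big(\frac1{y^2}-\frac{\alpha_\theta}y\Big)|w|^2+i\int w\,(\beta_y\bar w_\theta-\beta_\theta\bar w_y).
$$

If $\beta=0$, the last integral is absent. Otherwise $|\nabla w|\le C(|\mathcal Aw|+|\mathcal Sw|+\tau|w|/y)$ and $|\nabla\beta|=o(1/y)$. For small $\varepsilon_1$, that integral is then bounded by

$$
\tfrac14\big(\|\mathcal Aw\|^2+\|\mathcal Sw\|^2+\tau\|w/y\|^2\big).
$$

In both cases,

$$
\frac\tau2\|y^{-\tau-1}z\|^2\le\|y^{-\tau}(\partial_y+g\partial_\theta)z\|^2 .
$$

Apply this to $\chi z_j$, where $\chi=1$ for $y\le\varepsilon_1/2$ and $\chi=0$ for $y\ge\varepsilon_1$, and sum over $j$. For large $\tau$, the terms coming from $C/y$ are absorbed, leaving

$$
\sum_j\|y^{-\tau-1}\chi z_j\|^2\le C(\varepsilon_1/2)^{-2\tau}.
$$

Letting $\tau\to\infty$ gives $z_j=0$ for $y<\varepsilon_1/2$. ∎
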